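\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[Carneiro's Strichartz inequality]{A short proof of Carneiro's sharp inequality for the Strichartz norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carneiro found a sharp bound for the $L^{2k}(\R\times\R^n)$ norm of solutions of the free Schr\"odinger equation, for integers $k\geq 2$ with $(n,k)\neq(1,2)$, and showed that its maximizers are exactly the Gaussians. We give a short, self-contained proof of the whole theorem. The inequality follows from polar coordinates and Plancherel's theorem. The main simplification concerns the cases of equality: one pairing with a test function shows that the Fourier transform $g$ of a maximizer solves a linear equation $\nabla g=(M\omega+b)g$ in the sense of distributions. There is no need to regularize $g$ or to prove that it has no zeros, and all pairs $(n,k)$ are treated at once.
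\end{abstract}

\maketitle

\section{Introduction}

Consider the initial value problem on $\R\times\R^n$
\begin{equation}\label{schr}
\left\{
\begin{array}{ccl}
iu_t+\Delta u&=&0\\
u(0,x)&=&f(x).
\end{array}
\right.
\end{equation}
Strichartz \cite{S} proved that $\|u\|_{L^{2+4/n}(\R\times\R^n)}\leq C\|f\|_{L^2(\R^n)}$. After Kunze \cite{K} had shown that the best constant is attained for $n=1$, Foschi \cite{F} and Hundertmark and Zharnitsky \cite{HZ} computed it for $n=1,2$ and identified the maximizers as Gaussians. Carneiro \cite[Theorem 1]{C} then placed these two results in the following family, which is the subject of this note.

\begin{theorem}[Carneiro]\label{main}
Let $n\geq1$ and $k\geq2$ be integers with $(n,k)\neq(1,2)$. For $\eta=(\eta_1,\dots,\eta_k)\in(\R^n)^k$ put
\begin{equation*}
K(\eta)=\frac1k\sum_{1\leq i<j\leq k}|\eta_i-\eta_j|^2 .
\end{equation*}
Then the solution of \eqref{schr} satisfies
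\begin{equation}\label{ineq}
\|u\|_{L^{2k}(\R\times\R^n)}^{2k}\leq C_{n,k}\int_{\R^{nk}}\bigl|\widehat f(\eta_1)\cdots\widehat f(\eta_k)\bigr|^2\,K(\eta)^{\frac{n(k-1)-2}{2}}\dd\eta,
\end{equation}
where
\begin{equation*}
C_{n,k}=\Bigl[2^{n(k-1)-1}\,k^{n/2}\,\pi^{(n(k-1)-2)/2}\,\Gamma\bigl(\tfrac{n(k-1)}{2}\bigr)\Bigr]^{-1}.
\end{equation*}
The constant is optimal, and the maximizers are exactly the Gaussians.
\end{theorem}

Our normalization is $\widehat f(\omega)=(2\pi)^{-n/2}\int e^{-i\omega\cdot x}f(x)\dd x$, so that
\begin{equation}\label{sol}
u(t,x)=(2\pi)^{-n/2}\int_{\R^n}e^{ix\cdot\omega-it|\omega|^2}\,\widehat f(\omega)\dd\omega .
\end{equation}
As in \cite{C}, we assume only that $\widehat f$ is measurable and makes the right side of \eqref{ineq} finite. We shall see that this forces $\widehat f\in L^2(\R^n)$, so $u$ is well defined. A maximizer is a nonzero $f$ of this kind that gives equality. A Gaussian is a function $e^{A|x|^2+b\cdot x+C}$ with $A,C\in\C$, $b\in\C^n$ and $\Re(A)<0$. The Fourier transform maps the set of Gaussians onto itself.

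For $(n,k)=(1,3)$ and $(2,2)$ the weight in \eqref{ineq} disappears, and one recovers the inequalities of \cite{F,HZ},
\begin{equation*}
\|u\|_{L^6(\R\times\R)}\leq12^{-1/12}\|f\|_{L^2(\R)},\qquad
\|u\|_{L^4(\R\times\R^2)}\leq2^{-1/2}\|f\|_{L^2(\R^2)},
\end{equation*}
together with their maximizers.

\subsection{The functional equation}
The harder half of Theorem \ref{main} is the description of the maximizers. It comes down to solving a functional equation for the rough, complex-valued function $g=\widehat f$.

\begin{theorem}\label{rigid}
Let $(n,k)$ be as in Theorem \ref{main}. Suppose that $g\in L^1_{\rm loc}(\R^n)$ is nonzero and that, for some function $\Lambda$,
\begin{equation}\label{FE}
g(\eta_1)\cdots g(\eta_k)=\Lambda\bigl(\eta_1+\dots+\eta_k,\,|\eta|^2\bigr)\quad\text{for a.e. }\eta\in\R^{nk}.
\end{equation}
Then $g(\omega)=e^{A|\omega|^2+b\cdot\omega+C}$ a.e., for some $A,C\in\C$ and $b\in\C^n$.
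\end{theorem}

Results of this kind are well known, and our contribution is the proof. Foschi \cite[Section 7]{F} treats $(n,k)=(1,3)$ and $(2,2)$, first establishing the regularity of solutions. Carneiro \cite[Section 3]{C}, following \cite{HZ}, factors $g$ into functions of one variable and solves the equation when these are smooth and have no zeros. He then reduces to that case by two Gaussian convolutions and a limiting argument, a device due to Carlen \cite{Car}. The integrability he needs comes from the reversed Hardy-Littlewood-Sobolev inequality.

For $k=2$, \eqref{FE} is the Maxwell-Boltzmann equation of kinetic theory. Bennett, Bez, Jeavons and Pattakos \cite[Section 3]{BBJP} find maximizers by quoting the classification of its integrable solutions, for which they refer to Lions, Perthame and Villani. They also outline a proof for locally integrable solutions. Hundertmark and Lee \cite{HL} give a short proof for complex-valued solutions under a growth condition. This two-factor equation puts no restriction on $g$ when $n=1$, so that dimension calls for a separate argument.

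The proof in Section 3 is the same for every $(n,k)$. It uses no growth condition, factorization, regularization or Fourier transform, and it never divides by $g$. We write the rotation invariance of \eqref{FE} in infinitesimal form, as \cite{HZ,C} do for smooth functions, and pair it with one test function of $\eta_2,\dots,\eta_k$. What remains is a linear first order equation for $g$. The closest precedent for this step is in the work of Desvillettes and Villani \cite{DV} and Desvillettes \cite[Section 2]{D} on the Landau equation. For a positive density $g$, they isolate $\nabla g/g$ by integrating the corresponding two-particle expression against suitable weights. Here we apply that idea to the distribution $\nabla g$ itself, and linear independence takes the place of positivity.

Section 2 proves the inequality, and we claim no new idea there. It is Foschi's Cauchy-Schwarz argument \cite{F} in center of mass coordinates, where no delta measures or operator theory are needed. Lemma \ref{identity} is equivalent to the representation formulas of \cite{HZ} and \cite[Lemma 6]{C}. Bennett, Bez and Iliopoulou \cite{BBI} (see also \cite{BBJP}) likewise write the deficit as the integral of a square. No result of the papers above is used in what follows.

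\section{Proof of Theorem \ref{main} - the inequality}

Set $m=n(k-1)$ and $\alpha=(m-2)/2$. The hypothesis on $(n,k)$ says that $m\geq2$, so $\alpha\geq0$. Write $g=\widehat f$ and $G(\eta)=g(\eta_1)\cdots g(\eta_k)$, and assume that $g$ is nonzero and $\int|G|^2K^\alpha\dd\eta<\infty$.

We first check that $g\in L^2(\R^n)$. Since $kK(\eta)\geq|\eta_1-\eta_2|^2$, Fubini's theorem shows that $\int|g(\omega)|^2|\omega-a|^{2\alpha}\dd\omega<\infty$ for almost every $a$ with $g(a)\neq0$. Take two such points $a\neq a'$. The sum $|\omega-a|^{2\alpha}+|\omega-a'|^{2\alpha}$ is bounded below by a positive constant, and the claim follows.

Consider the $m$-dimensional subspace
\begin{equation*}
W=\{\eta\in\R^{nk}:\ \eta_1+\dots+\eta_k=0\},
\end{equation*}
and let $S$ be its unit sphere, with uniform probability measure $\mathrm{d}\theta$. The orthogonal complement of $W$ is the diagonal of $(\R^n)^k$. Using polar coordinates in $W$, we write
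\begin{equation*}
\eta=\tfrac1{\sqrt k}(v,\dots,v)+\sqrt s\,\theta,\qquad v\in\R^n,\quad s>0,\quad\theta\in S.
\end{equation*}
Since $K(\eta)=|\eta|^2-\frac1k|\sum\eta_j|^2$, we have
\begin{equation}\label{coord}
\sum_{j=1}^k\eta_j=\sqrt k\,v,\qquad|\eta|^2=|v|^2+s,\qquad K(\eta)=s,\qquad\mathrm{d}\eta=c\,s^\alpha\dd v\dd s\dd\theta,
\end{equation}
where $c=\pi^{m/2}/\Gamma(m/2)$ is half the area of $S$. Let $H(v,s)=\int_SG\dd\theta$ be the spherical mean of $G$, which we also regard as a function of $\eta$.

\begin{lemma}\label{identity}
Under the assumptions above,
\begin{equation}\label{deficit}
\|u\|_{L^{2k}(\R\times\R^n)}^{2k}=C_{n,k}\int_{\R^{nk}}|G|^2K^\alpha\dd\eta-C_{n,k}\int_{\R^{nk}}|G-H|^2K^\alpha\dd\eta .
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_S|G|^2\dd\theta=|H|^2+\int_S|G-H|^2\dd\theta$ for a.e. $(v,s)$. Hence $\int|H|^2K^\alpha\dd\eta$ is finite, and \eqref{deficit} is equivalent to
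\begin{equation}\label{rep}
\|u\|_{L^{2k}(\R\times\R^n)}^{2k}=C_{n,k}\int_{\R^{nk}}|H|^2K^\alpha\dd\eta .
\end{equation}
Suppose first that $g\in L^1(\R^n)$. By \eqref{sol} and \eqref{coord},
\begin{equation*}
u(t,x)^k=\frac{c}{(2\pi)^{nk/2}}\int_0^\infty\!\!\int_{\R^n}e^{i\sqrt k\,x\cdot v-it(|v|^2+s)}\,H(v,s)\,s^\alpha\dd v\dd s .
\end{equation*}
The substitution $(v,s)\mapsto(\sqrt k\,v,|v|^2+s)$ is injective with Jacobian $k^{n/2}$, and turns this integral into a Fourier transform on $\R^{n+1}$. Plancherel's theorem gives
\begin{equation*}
\|u^k\|_{L^2}^2=\frac{c^2}{(2\pi)^{m-1}k^{n/2}}\int_0^\infty\!\!\int_{\R^n}|H|^2s^{2\alpha}\dd v\dd s
=\frac{c}{(2\pi)^{m-1}k^{n/2}}\int_{\R^{nk}}|H|^2K^\alpha\dd\eta .
\end{equation*}
The last constant equals $C_{n,k}$, so this is \eqref{rep}.

In general, apply this to $e^{-\epsilon|\omega|^2}g\in L^1(\R^n)$, which replaces $H$ by $e^{-\epsilon|\eta|^2}H$ and $u$ by $e^{\epsilon\Delta}u$, and let $\epsilon\downarrow0$. On the right side of \eqref{rep} we use monotone convergence. On the left, $\|e^{\epsilon\Delta}u\|_{L^{2k}}\leq\|u\|_{L^{2k}}$ and $e^{\epsilon\Delta}u\to u$ a.e., so the norms converge to $\|u\|_{L^{2k}}$ by Fatou's lemma.
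\end{proof}

Dropping the last term of \eqref{deficit} proves \eqref{ineq}. Since $K>0$ a.e., equality holds if and only if $G$ agrees a.e. with a function of $(v,s)$. By \eqref{coord}, this is condition \eqref{FE}.

\section{Proof of Theorem \ref{main} - the maximizers}

A Gaussian $g$ satisfies \eqref{FE} and makes the right side of \eqref{ineq} finite and positive. Thus Gaussians are maximizers and $C_{n,k}$ is optimal. Conversely, if $f$ is a maximizer, then $g=\widehat f\in L^2(\R^n)$ satisfies \eqref{FE}. Theorem \ref{rigid} gives $g=e^{A|\omega|^2+b\cdot\omega+C}$, and $g\in L^2(\R^n)$ forces $\Re(A)<0$. Hence $g$ and $f$ are Gaussians.

It remains to prove Theorem \ref{rigid}, which we do in three steps. Let $g$ be as in that theorem, and keep the notation $G$, $W$ and $m$. All derivatives are taken in the sense of distributions, and $\partial_p$ denotes the derivative along a vector $p$. We use twice the fact that a nonzero polynomial vanishes only on a null set.

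\medskip
\noindent{\bf Step 1.} For all $p,q\in W$,
\begin{equation}\label{rot}
(p\cdot\eta)\,\partial_qG=(q\cdot\eta)\,\partial_pG .
\end{equation}

The linear map $L\eta=(p\cdot\eta)q-(q\cdot\eta)p$ is skew-symmetric and takes values in $W$. The rotations $e^{\tau L}$ therefore preserve both $|\eta|^2$ and $\sum\eta_j$. By \eqref{FE}, the integral $\int G(\eta)\varphi(e^{\tau L}\eta)\dd\eta$ is independent of $\tau$ for each $\varphi\in C_0^\infty(\R^{nk})$. Differentiating at $\tau=0$ gives $\int G\,(L\eta\cdot\nabla\varphi)\dd\eta=0$. The field $L\eta$ is divergence free, so this says that $L\eta\cdot\nabla G=0$, which is \eqref{rot}.

\medskip
\noindent{\bf Step 2.} There are a complex $n\times n$ matrix $M$ and a vector $b\in\C^n$ such that
\begin{equation}\label{ode}
\nabla g=(M\omega+b)\,g .
\end{equation}

Write $\eta=(\omega,\zeta)\in\R^n\times\R^m$, so that $G(\eta)=g(\omega)h(\zeta)$ with $h\in L^1_{\rm loc}(\R^m)$ nonzero. Given a unit vector $e\in\R^n$, let $q=(e,-e,0,\dots,0)\in W$. Since $\dim W\geq2$, we can choose $p\in W$ linearly independent of $q$. Split these vectors in the same way, as $p=(p_1,p')$ and $q=(e,q')$. Then \eqref{rot} reads
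\begin{equation}\label{split}
(p\cdot\eta)\,h\,\partial_eg-(q\cdot\eta)\,h\,\partial_{p_1}g
=\bigl[(q\cdot\eta)\,\partial_{p'}h-(p\cdot\eta)\,\partial_{q'}h\bigr]\,g .
\end{equation}
Here $g$ depends only on $\omega$ and $h$ only on $\zeta$, so the products are tensor products of distributions.

A vector of $W$ is determined by its last $m$ coordinates, so $p'$ and $q'$ are linearly independent. As $h\neq0$ on a set of positive measure, the three functions $h$, $(q'\cdot\zeta)h$ and $(p'\cdot\zeta)h$ are linearly independent over $\C$. Thus no nontrivial combination of them annihilates all test functions, and there is $\psi\in C_0^\infty(\R^m)$ whose integrals against them are $0$, $0$ and $1$, respectively. For every $\omega$ we then have
\begin{equation*}
\int_{\R^m}(p\cdot\eta)\,h\,\psi\dd\zeta=1,\qquad\int_{\R^m}(q\cdot\eta)\,h\,\psi\dd\zeta=0 .
\end{equation*}
Pair \eqref{split} with $\psi$ in the variable $\zeta$. The left side becomes $\partial_eg$. The bracket on the right becomes an affine function of $\omega$, because $\omega$ enters it only through $p\cdot\eta$ and $q\cdot\eta$. Letting $e$ run through the standard basis $e_1,\dots,e_n$, we obtain \eqref{ode}.

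\medskip
\noindent{\bf Step 3.} We have $M=2AI$ for some $A\in\C$, and $g=e^{A|\omega|^2+b\cdot\omega+C}$ a.e.

\medskip
The first assertion is trivial if $n=1$. Otherwise, for $i\neq j$, take $p=(e_i,-e_i,0,\dots,0)$ and $q=(e_j,-e_j,0,\dots,0)$, and put $z=\eta_1-\eta_2$. Substituting \eqref{ode} into \eqref{rot} gives
\begin{equation*}
\bigl[z_i\,(Mz)_j-z_j\,(Mz)_i\bigr]\,G(\eta)=0\quad\text{a.e.}
\end{equation*}
Since $G\neq0$ on a set of positive measure, the polynomial in brackets is zero. Its coefficients of $z_i^2$ and $z_iz_j$ are $M_{ji}$ and $M_{jj}-M_{ii}$, so $M$ is a scalar matrix $2AI$.

Now \eqref{ode} says that the distribution $e^{-A|\omega|^2-b\cdot\omega}g$ has zero gradient. It is therefore a constant, which is nonzero because $g$ is. This proves Theorem \ref{rigid}, and with it Theorem \ref{main}. \qed

\end{document}
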